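\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

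\title{The Neumann Value for the Nonlinear Schr\"odinger Equation\\
on the Half-Line with Quasi-Periodic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To apply the unified transform to the nonlinear Schr\"odinger equation on the
half-line with a Dirichlet datum which does not decay, one must know the large
$t$ behavior of the Neumann value. For periodic data, Fokas and Lenells computed
this behavior as a formal power series in the amplitude, assuming that the
Neumann value becomes periodic. We treat quasi-periodic data with any finite
number of frequencies, for which small divisors appear, and we assume nothing
about the Neumann value. For both signs of the nonlinearity, small data, and
frequencies outside a set of small measure, we prove that the Neumann value
approaches a quasi-periodic function at the rate $t^{-3/2}$. This function is
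independent of the initial datum. We then show that the Fokas--Lenells series
extends to this setting and is the asymptotic expansion of the limiting function
along a set of amplitudes of density one. With two or more independent
frequencies, the series diverges for generic data.
\end{abstract}

\section{Introduction}
Consider the Dirichlet problem for the nonlinear Schr\"odinger (NLS) equation,
\begin{align}\label{nls}
& iq_t+q_{xx}-2\lambda|q|^2q=0, \qquad x>0,\quad t>0,\quad \lambda=\pm1,\\
\label{data}
& q(x,0)=q_0(x),\qquad q(0,t)=g_0(t).
\end{align}
The unified transform \cite{F1997,FIS} represents $q$ through a Riemann--Hilbert
problem whose jump also involves the unknown Neumann value $g_1(t)=q_x(0,t)$.
We are concerned with the behavior of $g_1$ as $t\to\infty$.

\subsection{Decaying boundary conditions}
Antonopoulou and Kamvissis \cite{AK1} proved that $g_1$ is integrable if $g_0$
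decays fast enough, for the defocusing equation and, under a smallness condition,
for the focusing one. See also \cite{recent} for recent work on decaying data.

\subsection{Periodic boundary conditions}
For $g_0=\alpha e^{i\nu t}$ and $\lambda=-1$, the possible limits of the form
$g_1\sim ce^{i\nu t}$ were classified, and corresponding solutions were
constructed, in \cite{BIK,BKS}. For $\lambda=1$ see \cite{L,FLQ}. For
$g_0=\alpha\sin t$, the Neumann value was shown in \cite{LF0} to become periodic
through order $\alpha^3$.

The work closest to ours is that of Fokas and Lenells \cite{FL}, with details in
\cite{LF1,LF2}. They consider formal power series solutions of \eqref{nls} with
asymptotically periodic Dirichlet value. They assume that, at each order, the
Neumann value is asymptotically periodic and the solution is bounded in
$L^1(\R_+)$. From this they derive a recursion for the limiting Neumann value to
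all orders. The recursion does not show that an actual solution has such a limit.
The survey \cite{AK2} lists asymptotic periodicity for the focusing equation as an
open question.

\subsection{Quasi-periodic boundary conditions}
A superposition of several harmonics, such as $\alpha(\sin t+\sin\sqrt2\,t)$, is
in general not periodic. We therefore consider data which approach
\begin{equation}\label{g0B}
g_0^B(t)=e^{i\nu t}G(\omega t),\qquad \nu\in\R,\quad \omega\in\R^\ell,\quad
G:\T^\ell=(\R/2\pi\Z)^\ell\to\C .
\end{equation}
The nonlinearity generates the frequencies $\nu_n=\nu+n\cdot\omega$,
$n\in\Z^\ell$. If $\ell\ge2$, they accumulate from both sides at the threshold
which separates propagating from evanescent waves. The recursion of \cite{FL}
then has small divisors. Moreover, the threshold moves with the amplitude, and
crosses infinitely many $\nu_n$ on every interval of amplitudes.

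We prove that, for small data and most $\nu$, the Neumann value of the actual
solution nevertheless approaches a function $e^{i\nu t}H(\omega t)$. We also
determine in what sense $H$ is given by the perturbation series. We know of no
earlier result of this kind for quasi-periodic data.

\subsection{Outline of the paper}
Section \ref{sec2} contains the results and examples. In Section \ref{sec3} we
construct $H$. We start from the Riccati equation which underlies the recursion of
\cite{FL,LF2}, and pose it in a tilted half-plane whose boundary passes through the
shifted threshold. We solve it by a Newton scheme with counterterms, in the manner
of Moser and Zehnder \cite{Mo,Ze}. The use of surplus counterterms which are later
shown to vanish is a device of Herman \cite{Fe}. In Section \ref{sec4} we prove
convergence to $H$. There we use the evolution of the Weyl function (cf.\
\cite{Sa}) and a nonanalytic extension of the initial spectral data, as in the
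$\bar\partial$ method \cite{DM}. Section \ref{sec5} treats the perturbation series.
The passage from special to generic divergence follows ideas of Siegel and
P\'erez-Marco \cite{Si,PM}.

\section{The asymptotic Dirichlet to Neumann map}\label{sec2}
We write $f_n$ for the Fourier coefficients of a function on $\T^\ell$, and $[f]$
for its mean. We set $\partial_\omega=\omega\cdot\partial_\theta$,
$\jb{x}=1+|x|$, and $\|f\|_p=\sum_n\jb{n}^p|f_n|$.

\subsection{Main result}
\begin{definition}
A \emph{solution in the quarter plane} is a function
$q\in C([0,\infty);H^2(\R_+))\cap C^1([0,\infty);L^2(\R_+))$ which satisfies
\eqref{nls}--\eqref{data}, with $g_0\in C^2([0,\infty))$.
\end{definition}

For either sign of $\lambda$ there is exactly one such solution whenever
$q_0\in H^2(\R_+)$, $g_0\in C^2$, and $q_0(0)=g_0(0)$ \cite{CB}.

\begin{theorem}\label{th1}
Let $\lambda=\pm1$, $\tau>\ell$, $0<\gamma\le1$, and $R>0$. Suppose that
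\begin{equation}\label{dio}
|n\cdot\omega|\ge\gamma\jb{n}^{-\tau},\qquad n\in\Z^\ell\setminus\{0\}.
\end{equation}
There are $\eps_0,C>0$, depending only on $\omega,\gamma,\tau,R$, with the
following property. To each $G$ with $\|G\|_{16\tau}\le\eps_0$ there correspond a
closed set $\cO(G)\subset[-R,R]$ with
\begin{equation}\label{measure}
\meas\big([-R,R]\setminus\cO(G)\big)\le4\gamma\sum_{n\in\Z^\ell}\jb{n}^{-\tau},
\end{equation}
and, for each $\nu\in\cO(G)$, a function $H$ on $\T^\ell$, such that:
\begin{enumerate}
\item[(i)] $\|H\|_{8\tau}\le C\|G\|_{16\tau}$, and $H$ is smooth if $G$ is smooth.
\item[(ii)] If $\|G\|_{16\tau}\le\eps\le\eps_0$, then every solution in the quarter
plane whose data obey
\begin{equation}\label{small}
\sum_{l=0}^2\int_0^\infty\jb{x}^2|q_0^{(l)}(x)|\,dx\le\eps,\qquad
|v(t)|+|v'(t)|\le\eps\jb{t}^{-3/2},
\end{equation}
where $v(t)=e^{-i\nu t}g_0(t)-G(\omega t)$, satisfies
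\begin{equation}\label{main}
\big|q_x(0,t)-e^{i\nu t}H(\omega t)\big|\le C\eps\,t^{-3/2},\qquad t>0 .
\end{equation}
\end{enumerate}
\end{theorem}

Almost every $\omega$ satisfies \eqref{dio} for all small $\gamma$. Hence the
measure of the excluded frequencies $\nu$ tends to zero with the size of the data.

\begin{remark}
Some frequencies must be excluded. For $\lambda=-1$ and $g_0=\alpha e^{i\nu t}$ with
$-6\alpha^2<\nu<\alpha^2$, no solution has $g_1\sim ce^{i\nu t}$ \cite{BKS}.
We make no claim about $\nu\notin\cO(G)$ or about large data.
\end{remark}

\subsection{The perturbation series}
The function $H$ is found together with a function $M(k,\theta)$ from the Riccati
equation
\begin{equation}\label{ric}
\partial_\omega M+\beta M+BM^2-2kG-iH=0,
\end{equation}
where
\[
\beta=i\nu+4ik^2+2i\lambda|G|^2,\qquad B=\lambda(2k\bar G-i\bar H).
\]
Suppose that $G$ is smooth and that, for some $\gamma_0,\tau_0>0$,
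\begin{equation}\label{dio2}
|n\cdot\omega|\ge\gamma_0\jb{n}^{-\tau_0}\quad(n\ne0),\qquad
|\nu_n|\ge\gamma_0\jb{n}^{-\tau_0}\quad(n\in\Z^\ell).
\end{equation}
Let $\Pi=\{k:\re k+\im k>0\}$, and let $k_n$ be the root of $4k^2+\nu_n=0$ in $\Pi$.
In \eqref{ric} replace $G$ by $\alpha G$, with $\alpha$ real, and substitute
$M=\sum_{N\ge1}\alpha^Nd_N$ and $H=\sum_{N\ge1}\alpha^Nc_N$. The requirement that
each $d_N$ be analytic in $\Pi$ determines the coefficients uniquely:
\begin{equation}\label{rec}
c_{N,n}=iF_{N,n}(k_n),\qquad
d_{N,n}(k)=\frac{F_{N,n}(k)-F_{N,n}(k_n)}{i(4k^2+\nu_n)} .
\end{equation}
Here $F_N$ is the coefficient of $\alpha^N$ in
$2k\alpha G-2i\lambda\alpha^2|G|^2M-\lambda(2k\alpha\bar G-i\bar H)M^2$, which
involves only terms of lower order. This is the recursion of \cite{FL} with
$n\omega$ replaced by $\nu_n$. It gives $c_{1,n}=2ik_nG_n$, $c_2=0$, and
\begin{equation}\label{c3}
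c_{3,n}=-\frac{i\lambda}{2}\sum_{n_1-n_2+n_3=n}
\frac{k_n+k_{n_1}+\bar k_{n_2}+k_{n_3}}{(k_n+k_{n_1})(k_n+k_{n_3})}\,
G_{n_1}\overline{G_{n_2}}G_{n_3}.
\end{equation}
In the next theorem the frequencies are fixed and only the amplitude varies.

\begin{theorem}\label{th2}
Assume \eqref{dio2}. Let $G$ be smooth, with $G_n\ne0$ for some $n$ such that
$\nu_n<0$. For each $P\ge1$ there are $\gamma,\tau,R$ and a set
$\cE\subset(0,\infty)$ with $\meas((0,a)\setminus\cE)=O(a^P)$ as $a\to0$, such that
$\nu\in\cO(\alpha G)$ for all $\alpha\in\cE$. The corresponding functions $H_\alpha$
of Theorem \ref{th1} satisfy, for every $N$,
\begin{equation}\label{asym}
\Big\|H_\alpha-\sum_{l=1}^N\alpha^lc_l\Big\|_0=O(\alpha^{N+1}),\qquad
\alpha\to0,\quad\alpha\in\cE .
\end{equation}
\end{theorem}

In general, $H_\alpha$ cannot be obtained as the sum of the series.

\begin{theorem}\label{th3}
Assume \eqref{dio2} and $\ell\ge2$. For all $G$ in a residual subset of
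$C^\infty(\T^\ell)$,
\[
\limsup_{N\to\infty}\|c_N\|_{L^\infty}^{1/N}=\infty .
\]
\end{theorem}

\subsection{Examples}
\begin{example}[Two sine waves]
Let $g_0^B=\alpha(\sin t+\sin\sqrt2\,t)$. This has the form \eqref{g0B} with $\nu=1$
and $\omega=(2,\sqrt2-1)$. The numbers in \eqref{dio2} are nonzero elements of
$\Z[\sqrt2]$, so \eqref{dio2} holds with $\tau_0=1$. Take $q_0=0$ and $g_0=g_0^B$.
For a set of $\alpha$ of density one at zero,
\[
q_x(0,t)=\frac\alpha2\big(ie^{it}-e^{-it}\big)
+\frac{2^{1/4}\alpha}{2}\big(ie^{i\sqrt2t}-e^{-i\sqrt2t}\big)
+\alpha^3e^{it}c_3(\omega t)+O(\alpha^5)+O(\alpha t^{-3/2}),
\]
uniformly in $t\ge1$, with $c_3$ given by \eqref{c3}. In the same way,
Theorem \ref{th2} applies to finite sums of exponentials for almost every choice of
the frequencies, provided that one of them is negative.
\end{example}

\begin{example}[Odd harmonics]
The three examples of \cite{FL} contain only odd multiples of one frequency
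$\omega_0$. They correspond to $\ell=1$, $\nu=\omega_0$, $\omega=2\omega_0$. The
set $\cD$ in \eqref{D} below then contains a neighborhood of $\nu$ if $\gamma$ is
small. Thus \eqref{main} and \eqref{asym} hold for all small amplitudes, and no
negative frequency is needed.
\end{example}

\section{Construction of the Neumann profile}\label{sec3}
In Sections \ref{sec3} and \ref{sec4}, constants depend only on
$\omega,\gamma,\tau,R$. We set $r=4\tau$ and
\begin{equation}\label{D}
\cD=\{\mu\in[-R-1,R+1]:\ |\mu+n\cdot\omega|\ge\gamma\jb{n}^{-\tau}
\text{ for all }n\in\Z^\ell\}.
\end{equation}

\subsection{Function spaces and counterterms}
Let $\Gamma=\partial\Pi$. On this line $4iz^2=4|z|^2$. Let $\cA$ be the Banach
algebra of functions analytic in $\Pi$ whose derivatives of order at most three are
bounded and continuous on $\bar\Pi$, with norm
$|f|_\cA=\sum_{l\le3}\sup|f^{(l)}|/l!$. It contains $j$ and $zj$, where
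\[
j(z)=\frac1{2i(z+1)} .
\]
For $f:\T^\ell\to\cA$ and $\sigma\ge0$ let
$\|f\|_{\sigma,p}=\sum_n\jb{n}^pe^{\sigma|n|}|f_n|_\cA$ and
$\|f\|_p=\|f\|_{0,p}$. These norms are submultiplicative, and
\begin{equation}\label{tame}
\|fg\|_{\sigma,p}\le2^p\big(\|f\|_{\sigma,0}\|g\|_{\sigma,p}
+\|f\|_{\sigma,p}\|g\|_{\sigma,0}\big).
\end{equation}

In \eqref{ric} we put
\[
k=\kappa+z,\quad z\in\bar\Pi,\qquad M=jG+j^2Z,\qquad X=(G,Z,H),
\]
where $Z$ is $\cA$-valued and $G,H$ do not depend on $z$. The norm of $X$ is the sum
of the norms of its components. Denote the left side of \eqref{ric} by
$\cR(X;\kappa,\nu)$. Its Fourier coefficients lie in $\cA$, because
\begin{equation}\label{kj}
1-2ikj=2i(1-\kappa)j .
\end{equation}
Define
\[
V=2i\lambda|G|^2+2BM,\qquad L=\beta+2BM,\qquad \Lambda(z)=[L]=i\nu+4ik^2+[V](z).
\]

Fix $\mu\in\cD$. We regard $\kappa$ and $\nu$ as unknown complex numbers and fix them
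by the conditions
\begin{equation}\label{norm}
\Lambda(0)=i\mu,\qquad\Lambda'(0)=0 .
\end{equation}
If $V^0$ denotes $V$ with $\kappa=0$, then $V=V^0+4\lambda\kappa\bar GM$, and
\eqref{norm} gives
\begin{equation}\label{kJ}
\kappa(X)=-\frac{[V^0]'(0)}{8i+4\lambda[\bar GM]'(0)},\qquad
\nu=\mu-J(X),\qquad J(X)=4\kappa^2-i[V](0).
\end{equation}
Both $\kappa$ and $J$ are real-analytic functions of $X$ for small $\|X\|_0$. They are
even, vanish at $X=0$, and do not depend on $\mu$. The equation to be solved is
\[
\cF_\mu(X):=\cR(X;\kappa(X),\mu-J(X))=\cL_\mu X+\cN(X)=0,
\]
where
\begin{align*}
\cL_\mu X&=(\partial_\omega+i\mu+4iz^2)M-2zG-iH,\\
\cN(X)&=i(4\kappa^2+8\kappa z-J)M-2\kappa G+2i\lambda|G|^2M+BM^2 .
\end{align*}
The map $\cN$ is a polynomial in $G,\bar G,\bar H,Z,\kappa,J$ with coefficients in
$\cA$, and it vanishes to third order. Let $\vartheta>0$ be a small constant. By
\eqref{tame}, if $X$ and $X+\Delta$ lie in the ball
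$\|\cdot\|_{\sigma,r}\le\vartheta$, then, uniformly in $\sigma$,
\begin{align}\label{N1}
\|D\cN(X)\Delta\|_{\sigma,r}&\le C\|X\|_{\sigma,r}^2\|\Delta\|_{\sigma,r},\\
\label{N2}
\|\cF_\mu(X+\Delta)-\cF_\mu(X)-D\cF_\mu(X)\Delta\|_{\sigma,r}
&\le C\|\Delta\|_{\sigma,0}\|\Delta\|_{\sigma,r}.
\end{align}
Here derivatives are real-linear. Estimate \eqref{N2} also holds for $\cR$ with
$\kappa,\nu$ held fixed.

\subsection{The linearized equation}
\begin{lemma}\label{div}
Let $\mu\in\cD$ and $\Lambda(z)=i\mu+4iz^2+e(z)$. Assume that $e$ is analytic in
$\Pi$ and $C^3$ on $\bar\Pi$, with $e(0)=e'(0)=0$ and $|e''|,|e'''|\le1$. Then
$\Lambda_n=\Lambda+in\cdot\omega$ has exactly one zero $z_n$ in $\Pi$, and
\begin{equation}\label{low}
|\Lambda_n(z)|\ge c\jb{n}^{-\tau}\jb{z}^2,\qquad z\in\Gamma .
\end{equation}
If $F\in\cA$ and $F(z_n)=0$, then $|F/(j^2\Lambda_n)|_\cA\le C\jb{n}^r|F|_\cA$.
\end{lemma}

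\begin{proof}
Put $\mu_n=\mu+n\cdot\omega$. We have $|e(z)|\le|z|^2/2$ in $\bar\Pi$, and
$|i\mu_n+4iz^2|\ge\max(|\mu_n|,4|z|^2)$ on $\Gamma$. This gives \eqref{low}. By
Rouch\'e's theorem on large half-disks, $\Lambda_n$ has as many zeros in $\Pi$ as
$\mu_n+4z^2$, namely one, counted with multiplicity.

For fixed $n$, the function $j^2\Lambda_n\in\cA$ is bounded away from zero at
infinity. Hence $F/(j^2\Lambda_n)\in\cA$. By the maximum principle for bounded
analytic functions, its norm can be computed on $\Gamma$. The first three
derivatives of $\Lambda_n$ are $O(\jb{z})$ uniformly in $n$. So \eqref{low} gives
$|\partial_z^l(1/\Lambda_n)|\le C\jb{n}^{4\tau}\jb{z}^{-2}$ on $\Gamma$ for $l\le3$,
and the bound follows.
\end{proof}

\begin{lemma}\label{lin}
Let $\mu\in\cD$ and $\|X\|_{\sigma,2r}\le\vartheta$, with $\vartheta$ small. If
$\|f\|_{\sigma,r}<\infty$, the equation $D\cF_\mu(X)\Delta=f$ has a unique solution
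$\Delta=(0,\zeta,u)$ with $\|\Delta\|_{\sigma,0}<\infty$, and
$\|\Delta\|_{\sigma,0}\le C\|f\|_{\sigma,r}$. The same holds for the derivative
$D\cR$ of $\cR$ at $X$, with $\kappa,\nu$ held fixed at the values \eqref{kJ}.
\end{lemma}

\begin{proof}
We have $D\cR\,\Delta=(\partial_\omega+L)j^2\zeta-iu-i\lambda M^2\bar u$. Since
$\|V\|_{\sigma,2r}\le C\vartheta^2$ and \eqref{norm} holds, Lemma \ref{div} applies
with
\begin{equation}\label{e}
e(z)=[V](z)-[V](0)-z[V]'(0).
\end{equation}
Set
\begin{equation}\label{xi}
\xi=\sum_{n\ne0}\frac{V_ne^{in\cdot\theta}}{in\cdot\omega},\qquad\text{so that}\quad
L=\Lambda+\partial_\omega\xi,\quad\|\xi\|_{\sigma,r}\le C\|X\|_{\sigma,2r}^2 .
\end{equation}
The equation $D\cR\,\Delta=f$ is equivalent to
\[
j^2\Lambda_n\,(e^\xi\zeta)_n=F_n\quad(n\in\Z^\ell),\qquad
F=e^\xi(f+iu+i\lambda M^2\bar u).
\]
This requires $F_n(z_n)=0$ for all $n$. The operator
$QF=\sum_nF_n(z_n)e^{in\cdot\theta}$ has norm one in each $\|\cdot\|_{\sigma,p}$, and
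the requirement reads
\[
iu+Q\big(i(e^\xi-1)u+i\lambda e^\xi M^2\bar u\big)=-Q(e^\xi f).
\]
A Neumann series, in $\|\cdot\|_{\sigma,0}$ and in $\|\cdot\|_{\sigma,r}$, gives a
unique $u$, and $\|u\|_{\sigma,r}\le C\|f\|_{\sigma,r}$. Lemma \ref{div} then gives
a unique $\zeta$, with $\|\zeta\|_{\sigma,0}\le C\|f\|_{\sigma,r}$. This proves the
claim for $D\cR$. Finally,
\[
(D\cF_\mu-D\cR)\Delta=-iM\,DJ(X)\Delta+(8ikM-2G+2\lambda\bar GM^2)\,D\kappa(X)\Delta
\]
has $\|\cdot\|_{\sigma,r}$ norm at most $C\vartheta^2\|\Delta\|_{\sigma,0}$. A second
Neumann series completes the proof.
\end{proof}

\subsection{The Newton iteration}
\begin{proposition}\label{kam}
If $\mu\in\cD$ and $\|G\|_{4r}\le\eps\le\eps_0$, then $\cF_\mu(X)=0$ has a solution
$X=X(\mu,G)$ with first component $G$ and $\|X\|_{2r}\le C\eps$. If $G$ is smooth,
then $\|X\|_p<\infty$ for every $p$.
\end{proposition}

\begin{proof}
Let $\sigma_l=2^{-l}$, $G^0=0$, and $G^l=\sum_{|n|\le2^l}G_ne^{in\cdot\theta}$ for
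$l\ge1$. Starting from $X^0=0$, define
\[
\Delta^l=-D\cF_\mu(X^l)^{-1}\cF_\mu(X^l),\qquad
X^{l+1}=X^l+\Delta^l+(G^{l+1}-G^l,0,0),
\]
and let $E_l=\|\cF_\mu(X^l)\|_{\sigma_l,r}$. As long as the iterates stay in the
balls of radius $\vartheta$, Lemma \ref{lin} gives
\begin{equation}\label{step}
\|\Delta^l\|_{\sigma_{l+1},p}\le C_p2^{pl}\|\Delta^l\|_{\sigma_l,0}\le C_p2^{pl}E_l .
\end{equation}
By \eqref{kj} and \eqref{N1}, the change in $G$ alters $\cF_\mu$ by at most
$C\|G^{l+1}-G^l\|_{\sigma_{l+1},r+1}$. Together with \eqref{N2}, this yields
\begin{equation}\label{El}
E_{l+1}\le C2^{rl}E_l^2+C2^{-(p-r-1)l}\|G\|_p,\qquad p\ge r+1 .
\end{equation}
Take $p=4r$. Since $E_0=0$, induction gives $E_l\le2^{3r}C\eps\,2^{-(3r-1)l}$ for
small $\eps$. Hence $\sum_l\|\Delta^l\|_{\sigma_{l+1},2r}\le C\eps$. Also
$\|G^l\|_{\sigma_l,2r}\le3\eps$. The iterates therefore do stay in the balls if
$\eps_0$ is small, and they converge in $\|\cdot\|_{2r}$ to a solution.

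If $G$ is smooth, then $2^{rl}E_l\to0$ and \eqref{El} give $E_l=O(2^{-pl})$ for
every $p$. By \eqref{step}, the iterates converge in every $\|\cdot\|_p$.
\end{proof}

\begin{lemma}\label{real}
For this solution, $\kappa$ and $\nu$ are real, and $\re\Lambda(z)=0$ for $z\ge0$.
\end{lemma}

\begin{proof}
Let $z\ge0$ and $U=1-\lambda|M|^2$. Since
$B=\lambda\overline{(2kG+iH)}+4i\lambda(\im\kappa)\bar G$, equation \eqref{ric} gives
\[
\partial_\omega U=-2U\re(BM)+2\lambda|M|^2\re\beta-8\lambda(\im\kappa)\im(\bar GM).
\]
Here $\re\beta=-\im\nu-8(\im\kappa)(\re\kappa+z)$ does not depend on $\theta$. Divide
by $U$ and take the mean. As $\re\Lambda=\re\beta+2[\re BM]$, we obtain
\[
\re\Lambda(z)=(1+f_1(z))\big(\re\beta+f_2(z)\im\kappa\big),
\]
where $f_1,f_2$ and their derivatives are $O(\eps^2)$. By \eqref{norm}, the left side
is $O(z^2)$. The derivative of the second factor at $z=0$ is
$(-8+O(\eps^2))\im\kappa$, so $\im\kappa=0$. Its value at $z=0$ is then $-\im\nu$, so
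$\im\nu=0$. The second factor therefore vanishes identically.
\end{proof}

\subsection{The set of frequencies}
\begin{lemma}\label{comp}
Let $X=X(\mu,G)$. If $X'$ has first component $G$ and $\|X'\|_r\le\vartheta$, then
\[
\|X'-X\|_0\le C\|\cF_\mu(X')\|_r,\qquad
\|X'-X\|_0\le C\|\cR(X';\kappa(X),\mu-J(X))\|_r .
\]
\end{lemma}

\begin{proof}
With $\Delta=X'-X$, Lemma \ref{lin} and \eqref{N2} give
$\|\Delta\|_0\le C\|\cF_\mu(X')\|_r+C\vartheta\|\Delta\|_0$. The last term is absorbed
for small $\vartheta$. The same argument applies to $\cR$.
\end{proof}

Write $J(\mu,G)=J(X(\mu,G))$, which is real by Lemma \ref{real}. If
$\mu,\mu'\in\cD$ and $M'$ is the function $M$ of $X(\mu',G)$, then
$\cF_\mu(X(\mu',G))=i(\mu-\mu')M'$. By Lemma \ref{comp},
\begin{equation}\label{lipmu}
|J(\mu,G)|\le C\eps^2,\qquad|J(\mu,G)-J(\mu',G)|\le C\eps^2|\mu-\mu'| .
\end{equation}
Extend $J(\cdot,G)$ to $\R$ with the same bounds. Then $\mu\mapsto\mu-J(\mu,G)$ is a
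homeomorphism of $\R$. It has Lipschitz constant at most $2$ and moves points by at
most $1$. Define
\[
\cO(G)=\{\mu-J(\mu,G):\mu\in\cD\}\cap[-R,R].
\]
The complement of $\cD$ in $[-R-1,R+1]$ has measure at most
$2\gamma\sum\jb{n}^{-\tau}$, so \eqref{measure} follows. For $\nu=\mu-J(\mu,G)$ we let
$H$ be the last component of $X(\mu,G)$. This proves part (i) of Theorem \ref{th1}.

\section{Convergence to the Neumann profile}\label{sec4}
We now prove part (ii). Let $M,H,\kappa,\Lambda,\xi$ be as above, with $k=\kappa+z$.
Functions on $\T^\ell$ are evaluated at $\theta=\omega t$. Write
\[
g=e^{-i\nu t}g_0=G+v,\qquad h=e^{-i\nu t}g_1=H+u .
\]
Our task is to estimate the continuous function $u$. Split $\bar\Pi$ into the closed
sectors
\[
K=\{0\le\arg z\le3\pi/4\},\qquad S=\{-\pi/4\le\arg z\le0\},
\]
and let $\Sigma=\Gamma\cup S$. We write $z=z_1+iz_2$ with $z_1,z_2$ real,
$f^o(z)=f(z)-f(-z)$ for $z\in\Gamma$, and
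\[
\varphi(z)=\frac{|z|}{1+|z|^2},\qquad w(t)=\min(t^{-1/2},t^{-3/2}).
\]
Convolution in time is over $[0,t]$. Since $w$ is integrable and decreasing,
$w*w(t)\le2\|w\|_{L^1}w(t/2)\le Cw(t)$.

The idea is to recover $u$ from the odd part of the Weyl function on $\Gamma$. The
main forcing term $iu$ does not depend on $z$, so it drops out of the odd part.

\subsection{The Weyl function}
Equation \eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=\begin{pmatrix}-ik&q\\ \lambda\bar q&ik\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-2ik^2-i\lambda|q|^2&2kq+iq_x\\
\lambda(2k\bar q-i\bar q_x)&2ik^2+i\lambda|q|^2\end{pmatrix}\psi .
\end{equation}
This remains true in our class of solutions. Indeed, let $\Phi$ be the fundamental
matrix of the $x$-part with $\Phi(0,t)=I$, and let $\mathsf V$ be the matrix of the
$t$-part. Then $\Phi$ is $C^1$ in $t$, and
$\Phi_t-\mathsf V(x,t)\Phi+\Phi\mathsf V(0,t)$ solves the $x$-part and vanishes at
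$x=0$.

For $\chi=\min(x,x_0)$ we have
$|\frac d{dt}\|\chi q\|_{L^2}^2|\le4\|\chi q\|_{L^2}\|q_x\|_{L^2}$. Since $xq_0\in L^2$,
the norm $\|xq\|_{L^2}$ is locally bounded in $t$, and so $q\in C([0,\infty);L^1)$.
For $\im k\ge0$, let $(b,a)^T(k,t)$ be the value at $x=0$ of the Jost solution which
behaves like $(0,1)^Te^{ikx}$ as $x\to\infty$. By the usual Volterra equations, $a$ and
$b$ are jointly continuous, analytic for $\im k>0$, and have no common zero. Moreover,
$(b,a)\to(0,1)$ as $k\to\infty$, locally uniformly in $t$.

The matrix $\mathsf V$ is bounded in $x$, so the $t$-part preserves decay as
$x\to\infty$. For $\im k>0$ it therefore preserves the line spanned by the Jost
solution, and by continuity the same holds for real $k$. Hence $m=e^{-i\nu t}b/a$
satisfies
\begin{equation}\label{ricm}
m_t+(i\nu+4ik^2+2i\lambda|g|^2)m+\lambda(2k\bar g-i\bar h)m^2=2kg+ih ,
\end{equation}
and $a(k,t)\ne0$ for as long as the solution of \eqref{ricm} remains finite.

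The ratio $\mathsf m(x)$ of the components of the Jost solution satisfies
\begin{equation}\label{ricx}
\mathsf m=\mathcal I(q-\lambda\bar q\,\mathsf m^2),\qquad
(\mathcal Ip)(x)=-\int_0^\infty e^{2iks}p(x+s)\,ds .
\end{equation}
As $z\to+i\infty$ we have $\mathsf m=O(1/k)$ uniformly in $x$. Two integrations by
parts, with $q_{xx}\in L^2$, give
\begin{equation}\label{large}
m=\frac g{2ik}+\frac h{4k^2}+o(k^{-2}),\qquad
M=\frac G{2ik}+\frac H{4k^2}+O(k^{-3}),\qquad z\to+i\infty .
\end{equation}
The second formula follows from \eqref{ric}, since $M$ and $\partial_\omega M$ are
$O(1/k)$.

\begin{lemma}\label{init}
The function $m_0=m|_{t=0}$ on $K$ has a continuous extension to $\bar\Pi$ which is
$C^1$ in $S$. It has Lipschitz constant at most $C\eps$ on $\Gamma$, and
\[
|m_0|\le C\eps\jb{z}^{-1},\qquad
|\bar\partial m_0|\le C\eps|z_2|\jb{z_1}^{-2}\,\mathbf 1_{\{|z_2|\le1\}}\quad
\text{in }S .
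\]
\end{lemma}

\begin{proof}
Let $\mathsf D=2i(1-\kappa)-\partial_x$. Integration by parts gives
$\mathcal Ip=j(p+\mathcal I\mathsf Dp)$. With $\mathsf m=jq_0+j^2f$, equation
\eqref{ricx} becomes
\[
f=\mathsf Dq_0+\mathcal I\mathsf D^2q_0-\lambda\mathcal I\big(\bar q_0(q_0+jf)^2\big).
\]
For $z\in K$, the function $\mathcal Ip$ and its first two $z$-derivatives are bounded
by $4\int\jb{x}^2|p|\,dx$. By \eqref{small} and the contraction principle,
$|\partial_z^lf|\le C\eps$ for $l\le2$, $x\ge0$, $z\in K$. Thus $m_0=jq_0(0)+f_0$, where
$|f_0^{(l)}|\le C\eps\jb{z}^{-2}$ for $l\le2$. In $S$ define
\[
m_0(z)=j(z)q_0(0)+\chi_0(z_2)\big(f_0(z_1)+iz_2f_0'(z_1)\big),
\]
where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. The bounds follow by
differentiation.
\end{proof}

From now on $m(z,t)$, $z\in\bar\Pi$, is the solution of \eqref{ricm} with initial
value $m_0(z)$.

\subsection{A normal form}
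We first record three bounds:
\begin{equation}\label{Lam}
\re\Lambda\ge3|z|^2\ \text{ on }\Gamma,\qquad
|\Lambda^o|\le C\eps|z|^2\varphi\ \text{ on }\Gamma,\qquad
\re\Lambda\ge z_1|z_2|\ \text{ on }S .
\end{equation}
The first holds because $|e|\le C\eps^2|z|^2$. For the second, $\Lambda^o=e^o$ is
$O(\eps^2|z|^3)$ by Taylor's formula and $O(\eps^2|z|)$ by \eqref{e}. The third follows
from Lemma \ref{real} by integrating $\Lambda'=8iz+O(\eps^2|z|)$ downward from the real
axis.

For a function on $\Sigma$, write $f=O_*(A)$ if $f$ has Lipschitz constant at most $CA$
on $\Gamma$, and there is a constant $f_\infty$ with $|f_\infty|\le CA$ and
$|f-f_\infty|\le CA\jb{z}^{-1}$ on $\Sigma$. Then $O_*(A)O_*(A')=O_*(AA')$, and
\begin{equation}\label{odd}
f=O_*(A)\quad\Longrightarrow\quad|f^o|\le CA\varphi\ \text{ on }\Gamma .
\end{equation}
By \eqref{kj}, we have $\|V/j\|_{2r}\le C\eps^2$ and $\|\xi/j\|_r\le C\eps^2$. The
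functions $j$, $kj$, $2k-\beta j$, $2k-Lj$ are $O_*(1)$, and $M$, $kM$, $jB$,
$e^{\pm\xi}-1$ are $O_*(\eps)$, uniformly in $\theta$.

\begin{lemma}\label{W}
The equation $\partial_\omega W=LW+B$ has a continuous solution $W=O_*(\eps)$ on
$\Sigma\times\T^\ell$ which is analytic in the interior of $S$.
\end{lemma}

\begin{proof}
On $\Gamma$ the unique solution is
$W=-e^\xi\sum_n(e^{-\xi}B)_ne^{in\cdot\theta}/\Lambda_{-n}$. Since
$\|e^{-\xi}jB\|_r\le C\eps$, estimate \eqref{low} gives $|W|\le C\eps\jb{z}^{-1}$ and
$|\partial_zW|\le C\eps$ on $\Gamma$.

On $S$ put $M^*(z)=\lambda\overline{M(\bar z)}$. As $\kappa$ and $\nu$ are real,
conjugation of \eqref{ric} gives
$\partial_\omega M^*=B+\beta M^*-(2kG+iH)(M^*)^2$. For $W=M^*/(1-MM^*)$ we find
\[
\partial_\omega W=\frac{\partial_\omega M^*+(M^*)^2\partial_\omega M}{(1-MM^*)^2}
=\frac{B(1+MM^*)+\beta M^*}{1-MM^*}=B+LW,
\]
and $|W|\le C\eps\jb{z}^{-1}$. By uniqueness, the two definitions agree on
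$\Gamma\cap S$.
\end{proof}

Define $\tilde M=M+jv$ and $\delta=m-\tilde M$ on $\bar\Pi$. On $\Sigma$ define
\[
\tilde W=W-\lambda j\bar v,\qquad\zeta=\frac\delta{1-\tilde W\delta},\qquad
y=e^\xi\zeta .
\]
Let $\beta_1=2i\lambda(|g|^2-|G|^2)$ and $B_1=\lambda(2k\bar v-i\bar u)$. Subtracting
\eqref{ric} from \eqref{ricm}, and then using Lemma \ref{W}, we get
\begin{align*}
\delta_t&=R_0-(L+R_1)\delta-(B+B_1)\delta^2,\\
\zeta_t&=R_0(1+\tilde W\zeta)^2-(L+R_1)\zeta-R_2\zeta^2,
\end{align*}
where
\begin{align*}
R_0&=iu+(2k-\beta j)v-jv'-\beta_1\tilde M-B_1\tilde M^2-jBv(\tilde M+M),\\
R_1&=\beta_1+2B_1\tilde M+2jBv,\\
R_2&=-i\lambda\bar u+\lambda(2k-Lj)\bar v+\lambda j\bar v'+R_1\tilde W .
\end{align*}
Put $\varrho=\eps|u|+|v|+|v'|$. Each of $R_0-iu$, $R_1$, and $R_2+i\lambda\bar u$ is
$O_*(\varrho)$. By \eqref{xi},
\begin{equation}\label{nf}
y_t+\Lambda y=iu+i\lambda\bar uy^2+p_0+p_1y+p_2y^2,\qquad p_0,p_1,p_2=O_*(\varrho).
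\end{equation}
The coefficients are analytic in the interior of $S$. By Lemma \ref{init},
$y(\cdot,0)=O_*(\eps)$.

\subsection{Proof of Theorem \ref{th1}(ii)}
Let $T>0$ be such that
\begin{equation}\label{boot}
\int_0^T|u|\,dt\le\sqrt\eps .
\end{equation}
Then $\int_0^T\varrho\,dt\le C\eps$. We work on $[0,T]$, with constants independent
of $T$.

\medskip\noindent\emph{Step 1: there are no poles.}
Since $\re\Lambda\ge0$ on $\Sigma$, equation \eqref{nf} gives $|y|\le C\sqrt\eps$
there. Thus $m$ exists on $\Sigma\times[0,T]$, and $|m|\le1/4$ on
$\Sigma\supset\partial K$.

Consider the set of $t\in[0,T]$ for which $|b|\le|a|/2$ throughout $K$. It contains
$0$ and is closed. Near any of its points, $a$ has no zero in $K$, by continuity and
the behavior at infinity. The maximum principle then gives $|b/a|\le1/4$ in $K$. So the
set is also open, and it equals $[0,T]$. Hence $\delta(\cdot,t)$ is bounded and
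continuous on $\bar\Pi$, analytic inside $K$, and $C^1$ inside $S$.

\medskip\noindent\emph{Step 2: estimates on $\Gamma$.}
Duhamel's formula gives, on $\Sigma$,
\begin{equation}\label{duh}
|y(z,t)|\le C\eps e^{-t\re\Lambda}+C\int_0^te^{-(t-s)\re\Lambda}(|u|+\varrho)\,ds .
\end{equation}
Let $z\in\Gamma$ and $E(t)=e^{-|z|^2t}$. By \eqref{Lam} and \eqref{duh},
\begin{equation}\label{ey}
\eps|y(\pm z,\cdot)|\le C(\eps E^3+E^3*\varrho).
\end{equation}
Subtract the equations \eqref{nf} at $z$ and $-z$. The term $iu$ cancels. By \eqref{Lam}
and \eqref{odd},
\[
\big|y^o_t+\Lambda(z)y^o\big|\le C(|u|+\varrho)|y^o|
+C\varphi\,\big(\varrho+\eps|z|^2|y(-z,t)|\big),
\qquad|y^o(z,0)|\le C\eps\varphi .
\]
We apply Gronwall's inequality, using \eqref{boot}, \eqref{ey}, and
$|z|^2E^3*E^3=|z|^2tE^3\le E$. This gives $|y^o|\le C\varphi(\eps E+E*\varrho)$. From
$\delta=e^{-\xi}y/(1+\tilde We^{-\xi}y)$ and \eqref{odd} we have
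$|\delta^o|\le C|y^o|+C\eps\varphi|y|$. Hence $\delta^o$ obeys the same bound as $y^o$.
Since $\int_0^\infty s^2(1+s^2)^{-1}e^{-s^2t}ds\le Cw(t)$, we conclude that
\begin{equation}\label{line}
\int_\Gamma|z|\,|\delta^o|\,|dz|\le C(\eps w+w*\varrho).
\end{equation}

\medskip\noindent\emph{Step 3: estimates in $S$.}
Inside $S$, the function $\bar\partial y$ solves the homogeneous linearization of
\eqref{nf}. By \eqref{Lam} and \eqref{boot},
$|\bar\partial\delta|\le Ce^{-z_1|z_2|t}|\bar\partial m_0|$. We use Lemma \ref{init}
and $e^{-s}\le\min(s^{-1/2},s^{-3/2})$. Both functions
$(z_1|z_2|)^{\pm1/2}\jb{z_1}^{-2}$ are integrable over $\{z_1>0,\ |z_2|\le1\}$.
Therefore
\begin{equation}\label{area}
\iint_S|z|\,|\bar\partial\delta|\,dz_1dz_2\le C\eps w(t).
\end{equation}

\medskip\noindent\emph{Step 4: recovery of $u$.}
Let $t>0$ and $Y>0$. The kernel $2z/(z^2+Y^2)$ has one pole in $\Pi$, at $iY$, with
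residue one. The Cauchy--Pompeiu formula on large half-disks gives
\[
\delta(iY,t)=\frac1{2\pi i}\int_\Gamma\frac{z\,\delta^o(z,t)}{z^2+Y^2}\,dz
-\frac1\pi\iint_S\frac{2z\,\bar\partial\delta(z,t)}{z^2+Y^2}\,dz_1dz_2 .
\]
Only $\delta^o$ appears on $\Gamma$ because the kernel is odd. The semicircles do not
contribute in the limit, by dominated convergence. Indeed, $\delta$ is bounded, it tends
to zero in $K$, and by \eqref{duh} it tends to zero along each nonreal ray of $S$.

On $\Sigma$ we have $\re z^2\ge0$, so $|z^2+Y^2|\ge Y^2$. On the other hand,
\eqref{large} gives
\[
\lim_{Y\to\infty}(iY)^2\delta(iY,t)=\tfrac14\big(u(t)-2i(1-\kappa)v(t)\big).
\]
We combine this with \eqref{line}, \eqref{area}, and $|v|+|v'|\le\eps w$. The result is
\begin{equation}\label{vol}
|u|\le C\eps\,(w+w*|u|)\qquad\text{on }(0,T].
\end{equation}

Integration of \eqref{vol} gives $\int_0^T|u|\,dt\le C\eps$, which is less than
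$\sqrt\eps/2$ for small $\eps_0$. By continuity, \eqref{boot} holds for every $T$. The
number $A_T=\sup_{(0,T]}|u|/w$ is finite, and \eqref{vol} gives $A_T\le C\eps(1+A_T)$.
Thus $|u|\le C\eps w$ for all $t>0$. This proves \eqref{main}. \qed

\section{Analysis of the perturbation series}\label{sec5}
Assume \eqref{dio2}. Fix $P\ge1$ and take $\gamma=\min(1,\gamma_0/2)$,
$\tau=\ell+P\tau_0$, and $R=|\nu|+1$. Then $\nu\in\cD$. Constants may now depend on $G$.

Let $\cA^\infty$ be the algebra of smooth functions on $\bar\Pi\times\T^\ell$ which are
analytic in $\Pi$ and have bounded derivatives of all orders. For $e=0$, the proof of
Lemma \ref{div} bounds the $l$th derivative of the quotient for every $l$, with a loss
$\jb{n}^{(l+1)\tau}$. By \eqref{kj} and induction in \eqref{rec}, each $c_N$ is smooth and
\begin{equation}\label{dN}
d_1-jG\in j^2\cA^\infty,\qquad d_N\in j^2\cA^\infty\quad(N\ge2).
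\end{equation}
The same estimates show that $G\mapsto c_N(G)$ is a continuous polynomial map on the
real vector space $C^\infty(\T^\ell)$, homogeneous of degree $N$.

\subsection{Proof of Theorem \ref{th2}}
\emph{Step 1: the shift of the threshold.}
For $\mu\in\cD$, let $X_1$ be the solution of $\cL_\mu X_1=0$ with first component $G$.
By Lemma \ref{div}, $\|X_1\|_{2r}\le C$. Explicitly, $H_n=2iz_nG_n$ and
$M_n=G_n/(2i(z+z_n))$, where $z_n\in\Pi$ solves $4z^2+\mu+n\cdot\omega=0$. By
\eqref{kJ}, the quadratic part of $J$ takes at $X_1$ the value
\[
2\lambda\sum_n\Big(1+\frac{\bar z_n}{z_n}\Big)|G_n|^2=4\lambda\rho(\mu),\qquad
\rho(\mu)=\sum_{\mu+n\cdot\omega<0}|G_n|^2 .
\]
By assumption $\rho(\nu)>0$. Since no $\nu_n$ vanishes, $\rho$ is continuous at $\nu$.

Write $X_\alpha^\mu=X(\mu,\alpha G)$ and let $0\le\alpha'<\alpha$. By \eqref{N1},
\[
\big\|\cF_\mu\big(X^\mu_{\alpha'}+(\alpha-\alpha')X_1\big)\big\|_r
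\le C\alpha^2(\alpha-\alpha').
\]
Lemma \ref{comp} gives
$X^\mu_\alpha-X^\mu_{\alpha'}=(\alpha-\alpha')(X_1+O(\alpha^2))$ in $\|\cdot\|_0$. In
particular, $X^\mu_\alpha=\alpha X_1+O(\alpha^3)$. Since $J$ is analytic and even,
\begin{equation}\label{twist}
J(\mu,\alpha G)-J(\mu,\alpha'G)=(\alpha^2-\alpha'^2)\big(4\lambda\rho(\mu)+O(\alpha^2)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the set $\cE$.}
Let $J_1(\mu,s)=J(\mu,\sqrt s\,G)-4\lambda\rho(\nu)s$. Restrict it to $\mu\in\cD$ close
to $\nu$ and to small $s\ge0$. By \eqref{lipmu} and \eqref{twist}, it then has Lipschitz
constant at most $\min(1/2,\rho(\nu))$. Extend it to $\R^2$ with the same constant. The
equation
\[
\mu=\nu+4\lambda\rho(\nu)s+J_1(\mu,s)
\]
has a unique solution $\mu(s)$. This function is bi-Lipschitz, and $\mu(0)=\nu$. Let
$\cE$ be the set of small $\alpha>0$ with $\mu(\alpha^2)\in\cD$. For such $\alpha$ we have
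$\nu\in\cO(\alpha G)$.

Suppose that $|\mu-\nu|\le\eta$ and $|\mu+n\cdot\omega|<\gamma\jb{n}^{-\tau}$. Then
\eqref{dio2} forces $\jb{n}^{\tau_0}>\gamma/\eta$. Summing over these $n$ gives
\[
\meas([\nu-\eta,\nu+\eta]\setminus\cD)=O(\eta^{(\tau-\ell)/\tau_0})=O(\eta^P).
\]
Hence $[a/2,a]\setminus\cE$ has measure $O(a^{2P-1})$. A dyadic summation gives
$\meas((0,a)\setminus\cE)=O(a^P)$.

\medskip\noindent\emph{Step 3: the expansion.}
Let $\alpha\in\cE$. Let $X$ be the corresponding solution, and
$\kappa=\kappa(X)=O(\alpha^2)$. Put
\[
M'(z)=\sum_{\substack{l\ge1,\ p\ge0\\ l+p\le N}}\frac{\alpha^l\kappa^p}{p!}\,
\partial_z^pd_l(z),\qquad H'=\sum_{l=1}^N\alpha^lc_l .
\]
By \eqref{dN} and $\partial_zj=-2ij^2$, we have $M'=j\alpha G+j^2Z'$ with
$Z'\in\cA^\infty$. The triple $X'=(\alpha G,Z',H')$ satisfies $\|X'\|_r=O(\alpha)$.

The function $\cR(X';\kappa,\nu)$ is a polynomial in $(\alpha,\kappa)$ with fixed
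coefficients in $\cA^\infty$. It has no terms of total degree at most $N$, because $M'$
and $H'$ are the Taylor polynomials of the formal solution at $k=z+\kappa$. Thus
$\|\cR(X';\kappa,\nu)\|_r=O(\alpha^{N+1})$. The second estimate of Lemma \ref{comp} gives
\eqref{asym}. \qed

\subsection{Proof of Theorem \ref{th3}}
Suppose that the theorem is false. Then, for some $A$, the closed set
\[
\{G:\|c_N(G)\|_{L^\infty}\le A^N\text{ for all }N\}
\]
contains a set $G^*+\{G:\|G\|_p\le\eta_0\}$. For $\|G\|_p\le\eta_0$, the polynomial
$x\mapsto c_N(G^*+xG)$ is bounded by $A^N$ on $[-1,1]$, and its coefficient of $x^N$ is
$c_N(G)$. Chebyshev's bound on the leading coefficient and homogeneity give
$\|c_N(G)\|_{L^\infty}\le(2A\|G\|_p/\eta_0)^N$ for all $G$. By Markov's inequality, we
arrive at the following statement.

\begin{quote}
$(*)$ For fixed $G$, the series $\sum_N\alpha^NDc_N(G)G'$ converges in a disk which does
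not depend on $G'$.
\end{quote}

We show that $(*)$ fails at a single exponential. Choose $n_0$ with $\nu_{n_0}<0$.
Multiplying \eqref{ric} by $e^{-in_0\cdot\theta}$, we may assume that $n_0=0$ and
$\nu=-K_0^2$ with $K_0>0$. Take $G=1$, and put
\[
s=\lambda\alpha^2,\quad K_s=\sqrt{K_0^2-2s},\quad Y=\sqrt{(2k+K_s)^2-4s},\quad
U=\frac2{2k+K_s+Y},
\]
where $Y=2k+K_0$ at $s=0$. Then $H=i\alpha K_s$ and $M=-i\alpha U$ solve \eqref{ric}
with Dirichlet value $\alpha$. Their Taylor coefficients in $\alpha$ are analytic in
$\Pi$, so they coincide with the formal solution. For this solution
$\beta+2BM=i(2k-K_s)Y$.

Differentiate \eqref{ric} in the direction $G'=e^{in\cdot\theta}$, $n\ne0$, and let
$\eta=n\cdot\omega$. Denote by $\alpha c_+$ and $\alpha\bar c_-$ the Fourier coefficients
of $\sum_N\alpha^NDc_N(1)G'$ at $n$ and $-n$. Since $\ell\ge2$, we can choose $n$ so that
$\nu_n=\eta-K_0^2$ is negative and arbitrarily close to zero. Let $k_\pm(s)$ be the roots
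of
\[
(2k-K_s)Y\pm\eta=0,\qquad k_\pm(0)=k_{\pm n}>0 .
\]
They are power series in $s$ with real coefficients. Set $U_\pm=U(k_\pm)$. The
coefficients of the linearized equation are analytic near $k_{\pm n}$, so we may substitute
$k=k_\pm(s)$ in its modes $\pm n$. The variation of $M$ then drops out. After conjugating
the second equation, we obtain the identities of formal series
\begin{align*}
2k_++ic_+-2sU_+-isU_+^2c_-&=0,\\
-ic_--2sU_-+sU_-^2(2k_-+ic_+)&=0 .
\end{align*}
The root $k_-$ is analytic in $(s,\eta)$ near $(0,K_0^2)$. Solving the system, we find
$c_+=\Psi(k_+,s,\eta)$, where $\Psi(k,s,\eta)=2ik+O(s)$ is analytic in a fixed
neighborhood of $(0,0,K_0^2)$.

At $s=0$ we have $(2k-K_s)Y=4k^2-K_0^2$. At $k=0$ this function equals
$-K_0^2+4s+O(s^2)$. The analytic Morse lemma with a parameter gives, near $k=s=0$,
\[
(2k-K_s)Y=-K_0^2+f(s)+4\varpi(k,s)^2,\qquad\varpi(k,0)=k,\quad f(s)=4s+O(s^2).
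\]
Using $\varpi$ as a coordinate in place of $k$, we obtain
\[
c_+(s)=\tilde\Psi\Big(\tfrac12\sqrt{-\nu_n-f(s)},\,s,\,\eta\Big),
\]
where $\tilde\Psi$ is analytic, and injective in its first argument, on a polydisk
independent of $n$. The radicand has a simple zero $s_n=-\nu_n/4+O(\nu_n^2)$.
Continuation around $s_n$ reverses the sign of the root, and therefore changes $c_+$. The
radius of convergence of $c_+$ in $\alpha$ is thus at most $|s_n|^{1/2}$. This tends to
zero with $\nu_n$, which contradicts $(*)$. \qed

\end{document}
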